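\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\newcommand\ex{{\mathrm{ex}}}

\title{A short proof of the dichotomy for connected edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kucheriya and Tardos determined which connected edge-ordered graphs have a linear extremal function and proved an $\Omega(n\log n)$ lower bound for all the others. We give a short, self-contained proof of this dichotomy. For the upper bound we orient the host graph once and embed greedily. This also reduces the coefficient of $n$ from cubic to quadratic in the size of the forbidden graph. For the lower bound we use three explicit edge-orderings of a single graph.
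\end{abstract}

\section{Introduction}

In a Tur\'an-type problem one fixes a forbidden configuration and looks for the densest graph without it. Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer \cite{GMNPTV} developed the version of this theory in which the edges are linearly ordered. We use the following notation.

\begin{definition}
An \emph{edge-ordered graph} is obtained from a finite simple graph by ordering its edges linearly; we also call it an \emph{edge-ordering} of that graph. It is \emph{non-trivial} if it has an edge. An edge-ordered graph $G$ \emph{contains} $H$ if there is an isomorphism from $H$ to a subgraph of $G$ that preserves the order of the edges. If there is none, then $G$ \emph{avoids} $H$. For non-trivial $H$, the \emph{extremal function} $\ex_<(n,H)$ is the largest number of edges in an $n$-vertex edge-ordered graph avoiding $H$.
\end{definition}

F\"uredi, Kostochka, Mubayi and Verstra\"ete \cite{FKMV} found all vertex-ordered trees and all convex geometric trees with linear extremal functions. Kucheriya and Tardos \cite{KT} settled the corresponding question for connected edge-ordered graphs, and showed that their extremal functions are either $O(n)$ or $\Omega(n\log n)$. Their upper bound combines a recursive description of the forbidden trees with a two-parameter family of subgraphs of the host graph. Their lower bound rests on three constructions from \cite{GMNPTV}.

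In Section~\ref{sec2} we state their theorem and give a simpler proof. The proof uses no outside result; the references in that section record where its ingredients come from. Section~\ref{sec3} contains two remarks.

\section{The dichotomy for connected edge-ordered graphs}\label{sec2}

We begin with the notions that appear in the theorem. The \emph{order chromatic number} $\chi_<(H)$ is the minimum chromatic number of a finite simple graph all of whose edge-orderings contain $H$, or infinity if there is no such graph. So a non-trivial $H$ has $\chi_<(H)=2$ exactly when it is contained in every edge-ordering of some bipartite graph. A vertex is \emph{close} if the set of edges at it is an interval of the edge-order. A close vertex remains close in any subgraph containing it.

\begin{observation}[\cite{GMNPTV}]\label{close}
If $\chi_<(H)=2$, then $H$ has a proper $2$-coloring in which one color class consists of close vertices.
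\end{observation}

\begin{proof}
Take a bipartite graph all of whose edge-orderings contain $H$. Order its edges according to their ends in one fixed class, breaking ties arbitrarily. All vertices of this class are close, and a copy of $H$ inherits the required coloring.
\end{proof}

Two edges are \emph{consecutive} if no edge lies between them in the edge-order. A \emph{semi-caterpillar} is a non-trivial edge-ordered tree in which any two consecutive edges share a vertex or are joined by an edge larger than both. Reversing the edge-order of $H$ gives its \emph{reverse} $H^R$. Reversing the host graphs too shows that $\ex_<(n,H^R)=\ex_<(n,H)$.

Here is the theorem of Kucheriya and Tardos \cite{KT}, with the constants that our proof provides. Logarithms are binary.

\begin{theorem}[Dichotomy]\label{dich}
Let $H$ be a connected edge-ordered graph with $k\ge1$ edges. If one of $H$ and $H^R$ is a semi-caterpillar of order chromatic number $2$, then $\ex_<(n,H)\le3k^2n$. Otherwise $\ex_<(n,H)\ge\frac12n\log n-O(n)$.
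\end{theorem}

We prove the upper bound first. As in \cite{GMNPTV,KT}, we set aside the smallest edges at each vertex and use them to extend a partial embedding. Like the ``leaning'' edges of \cite{KT}, our orientation compares the two ends of an edge through the smaller edges adjacent to it. In \cite{KT} the comparison is repeated after each round of deletions, and both outcomes have to be followed. We make it only once. This suffices because the comparison is needed only to make room for leaves, and the edges leading to these leaves may be taken from the original graph even if they have been deleted.

\begin{lemma}\label{upper}
If $T$ is a semi-caterpillar with $k$ edges and $\chi_<(T)=2$, then $\ex_<(n,T)\le3k^2n$.
\end{lemma}

\begin{proof}
\emph{The tree.} Let $\{y_1,\dots,y_r\}$ be the color class of close vertices given by Observation~\ref{close}, and let $S_i$ be the set of edges at $y_i$. These sets partition the edge-order into $r\le k$ intervals, and we number them so that $S_1<\dots<S_r$. Let $e_i=x_iy_i$ be the largest edge of $S_i$.

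We claim that $f_i=x_{i-1}y_i$ is an edge of $T$ for $i>1$. Indeed, $e_{i-1}$ and the smallest edge $xy_i$ of $S_i$ are consecutive. If they share a vertex, then $x=x_{i-1}$. Otherwise one of $x_{i-1}y_i$ and $xy_{i-1}$ is an edge larger than both, and the maximality of $e_{i-1}$ in $S_{i-1}$ rules out the latter. We also set $f_1=e_1$.

In particular, every edge other than $e_r$ is adjacent to a larger edge. Since $T$ is a tree, if we add its edges in decreasing order, then each edge after the first joins an old vertex to a new one.

\smallskip
\emph{The host graph.} Let $G$ be an edge-ordered graph with $n$ vertices and more than $3k^2n$ edges. For an edge $f$ of $G$, consider the edges adjacent to $f$ and smaller than $f$. Let $W(f)$ consist of the $2k$ largest of these, or of all of them if there are fewer. Orient $f$ so that its head is incident to at least half of the edges in $W(f)$. The sets $W(f)$ and the orientation are now fixed.

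Starting from $E_0=E(G)$, define for $i=1,\dots,r$ the following edge sets:
\begin{itemize}
\item $F_i$ is obtained from $E_{i-1}$ by deleting the $2k$ smallest edges of $E_{i-1}$ leaving each vertex;
\item $E_i$ is obtained from $F_i$ by deleting the $k$ smallest edges of $F_i$ entering each vertex.
\end{itemize}
Where fewer edges are available, we delete all of them. At most $3krn$ edges are deleted in total, so $E_r$ is not empty.

\smallskip
\emph{The embedding.} We embed the edges of $T$ in decreasing order, identifying the embedded vertices and edges with their images. Suppose that $t\ge1$ edges have been embedded and that the next $s$ edges join an old vertex $v$ to new vertices. To embed these, it suffices to find \emph{$k$ edges of $G$ at $v$ that are smaller than all edges used so far}. Indeed, at most $t$ of them lead to old vertices, and $k-t\ge s$.

Map $e_r$ to any edge of $E_r$, with $y_r$ as its head. For $i=r,r-1,\dots,1$, assume that the last edge embedded is $e_i$, that $e_i\in E_i$, and that its head is $y_i$. We continue in three steps.
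\begin{enumerate}
\item As $e_i\in E_i$, there are $k$ edges of $F_i$ entering $y_i$ that are smaller than $e_i$. Use them to embed the edges $g\in S_i$ with $f_i\le g<e_i$. Now $f_i$ lies in $F_i$ and has head $y_i$. This is also true if $f_i=e_i$.
\item As $f_i\in F_i$, there is a set $Z$ of $2k$ edges of $E_{i-1}$ that leave the tail of $f_i$ and are smaller than $f_i$. Hence $|W(f_i)|=2k$, and at least $k$ edges of $W(f_i)$ are incident to the head $y_i$. Use them to embed the rest of $S_i$. If $i=1$, this completes a copy of $T$.
\item If $i>1$, then the tail of $f_i$ is $x_{i-1}$, and at most $k$ edges of $W(f_i)$ are incident to it. So at least $k$ edges of $Z$ are outside $W(f_i)$. By the definition of $W(f_i)$ they are smaller than all its members, and hence smaller than all edges used so far. Use them to embed $e_{i-1}$. Then $e_{i-1}$ lies in $E_{i-1}$ and has head $y_{i-1}$, as the next round requires.\qedhere
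\end{enumerate}
\end{proof}

Next we prove the lower bound. We write $P_\ell$ for the path on $\ell$ vertices, and specify an edge-ordering of it by a superscript listing the ranks of the edges along the path. Thus $P_4^{213}$ and $P_4^{132}$ are the three-edge paths whose middle edge is the smallest and the largest, respectively. They are reverses of each other. Following \cite{KT}, we work with these two paths and with $P_5^{1342}$ and $P_5^{1432}$. The three constructions quoted there from \cite{GMNPTV} will be replaced by three edge-orderings of one graph.

Let $A$ and $B$ be disjoint copies of $\{1,\dots,m\}$. The bipartite graph $D_m$ joins $a\in A$ to $b\in B$ if $b-a\in\{1,2,4,8,\dots\}$. This is a standard example in the theory of vertex-ordered graphs and 0-1 matrices; see \cite{T} and \cite[Section~2.1]{FKMV}. We have
$$|E(D_m)|=\sum_{0\le j<\log m}(m-2^j)\ge m\log m-2m.$$
Think of the edge $ab$ as the interval $[a,b]$. Of two adjacent edges, the shorter is at most half as long as the other. So for an edge $ab$ we have
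\begin{equation}\label{half}
\begin{aligned}
b'&\le(a+b)/2&&\text{for every edge $ab'$ with $b'<b$,}\\
a'&\ge(a+b)/2&&\text{for every edge $a'b$ with $a'>a$.}
\end{aligned}
\end{equation}
We order the edges $ab$ of $D_m$ in three ways:
\begin{itemize}
\item in $D_m^0$ by increasing midpoint $(a+b)/2$, breaking ties arbitrarily;
\item in $D_m^+$ by increasing $b$, breaking ties by increasing $a$;
\item in $D_m^-$ by increasing $b$, breaking ties by decreasing $a$.
\end{itemize}
The first is modeled on the construction in \cite[Lemma~4.11]{GMNPTV}. The other two are restrictions of the canonical edge-orders of complete bipartite graphs from the same paper.

\begin{lemma}\label{three}
If $H$ is connected, $\chi_<(H)=2$ and $D_m^0$ contains $H$, then $H$ avoids at least one of $P_4^{132}$ and $P_4^{213}$.
\end{lemma}

\begin{proof}
Regard $H$ as a subgraph of $D_m^0$ and consider a path $b'aba'$ in $H$, with $a,a'\in A$ and $b,b'\in B$. If $ab$ is its largest edge, then $a'<a$, and \eqref{half} gives $(a'+b)/2\le a<(a+b')/2$. So the edges are ordered as $a'b<ab'<ab$, and $b$ is not close in $H$. If $ab$ is its smallest edge, then $b<b'$, and \eqref{half} gives $(a'+b)/2<b\le(a+b')/2$. So $ab<a'b<ab'$, and $a$ is not close in $H$.

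As $H$ is connected, its only partition into two color classes is the one given by $A$ and $B$. By Observation~\ref{close}, the two cases cannot both occur.
\end{proof}

\begin{lemma}\label{four}
$D_m^+$ avoids $P_5^{1432}$ and $D_m^-$ avoids $P_5^{1342}$.
\end{lemma}

\begin{proof}
Take a copy of either path in either graph, and traverse it starting with its smallest edge. Its second vertex is not close, while all vertices of $B$ are. So the path has the form $b_1a_1ba_2b_2$ with $a_1,a_2\in A$. The order $a_1b_1<a_2b_2<a_2b$ of its edges gives $b_1<b_2<b$. If $a_2<a_1$, then \eqref{half} yields the contradiction
$$b_2\le(a_2+b)/2\le a_1<b_1.$$
Hence $a_1<a_2$, so the path is $P_5^{1342}$ if it lies in $D_m^+$ and $P_5^{1432}$ if it lies in $D_m^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
The upper bound is Lemma~\ref{upper}, applied to $H$ or $H^R$. For the lower bound set $m=\lfloor n/2\rfloor$. If some edge-ordering of $D_m$ avoids $H$, then, adding an isolated vertex when $n$ is odd, we get
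$$\ex_<(n,H)\ge|E(D_m)|\ge\tfrac12n\log n-O(n).$$
So assume that every edge-ordering of $D_m$ contains $H$. We have to show that $H$ or $H^R$ is a semi-caterpillar of order chromatic number $2$.

By reversal, every edge-ordering of $D_m$ contains $H^R$ as well. Since $D_m$ is bipartite, $\chi_<(H)=\chi_<(H^R)=2$. By Lemma~\ref{three}, after replacing $H$ by $H^R$ if necessary, $H$ avoids $P_4^{213}$. By Lemma~\ref{four} it also avoids $P_5^{1342}$ and $P_5^{1432}$.

We finish with an argument from the proof of \cite[Theorem~2]{KT}. A cycle in the bipartite graph $H$ would have at least four edges, and its smallest edge would be the middle edge of a $P_4^{213}$. So $H$ is a tree. Let $e<f$ be consecutive edges and let $P$ be the path in $H$ with first edge $e$ and last edge $f$. As $P$ avoids $P_4^{213}$, its edges increase up to the largest one and decrease after it. Thus each inner edge of $P$ is larger than $e$, and hence also larger than $f$. If $P$ had two or more inner edges, then its two largest edges would be adjacent inner edges. With their neighbors on the two sides they would form a $P_5^{1342}$ or a $P_5^{1432}$. Therefore $e$ and $f$ share a vertex or are joined by an edge larger than both, and $H$ is a semi-caterpillar.
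\end{proof}

\section{Concluding remarks and open problems}\label{sec3}

\noindent{\bf A.} The proof shows that a single sequence of graphs tests linearity. A non-trivial connected edge-ordered graph $H$ has a linear extremal function if and only if, for some $m$, every edge-ordering of $D_m$ contains $H$. We proved the ``if'' direction above, and the other direction holds because $|E(D_m)|/m$ is unbounded.

\medskip

\noindent{\bf B.} The proof in \cite{KT} gives the upper bound $4d^2(k+1)n$, where $d$ is the depth of the recursion that builds the tree. This depth can be as large as $k-1$, so Lemma~\ref{upper} improves the general bound from $O(k^3n)$ to $O(k^2n)$. The latter has the same order as R\"odl's bound \cite{R} for the special case of the monotone path $P_{k+1}^{12\dots k}$; see the introduction of \cite{GMNPTV}. From below, disjoint copies of $K_k$ give about $(k-1)n/2$ edges. Can the coefficient $3k^2$ in Theorem~\ref{dich} be replaced by $O(k)$?

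\begin{thebibliography}{9}

\bibitem{FKMV} Z.~F\"uredi, A.~Kostochka, D.~Mubayi, J.~Verstra\"ete, Ordered and convex geometric trees with linear extremal function, \emph{Discrete \& Computational Geometry} 64 (2020), 324--338. arXiv:1812.05750.

\bibitem{GMNPTV} D.~Gerbner, A.~Methuku, D.~T.~Nagy, D.~P\'alv\"olgyi, G.~Tardos, M.~Vizer, Tur\'an problems for edge-ordered graphs, \emph{Journal of Combinatorial Theory, Series B} 160 (2023), 66--113. arXiv:2001.00849.

\bibitem{KT} G.~Kucheriya, G.~Tardos, On edge-ordered graphs with linear extremal functions, arXiv:2309.10558 (2023). Extended abstract in \emph{Proceedings of EUROCOMB'23}, 688--694.

\bibitem{R} V.~R\"odl, Master's thesis, Charles University, Prague, 1973.

\bibitem{T} G.~Tardos, On 0-1 matrices and small excluded submatrices, \emph{Journal of Combinatorial Theory, Series A} 111 (2005), 266--288.

\end{thebibliography}

\end{document}
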